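# Streaming tolerant testing of Reed–Solomon codes by a vote among buckets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rudra and Uurtamo proved that Reed–Solomon and folded Reed–Solomon codes can be tolerantly tested in one pass and small space. We prove all three parts of their theorem by one short argument. The tester hashes the positions into O(e) buckets, interpolates each bucket at five common random points, and takes a vote. The proof uses only Lagrange's formula, the bound on the number of roots of a polynomial, and Markov's inequality.

## 1. Background and result

An *(e, d)-tester* for a code reads a word y once. It accepts with probability 1 if y is within Hamming distance e of the code. It accepts with probability at most δ if the distance is at least d.

The main theorem of Rudra and Uurtamo [1, Section 6] concerns codes of block length n and dimension k. In their setting the field size is $q\le n^{O(1)}$ and the folding parameter s is a constant.

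**Theorem A [1].** *The following testers exist, with $\delta=n^{-\Omega(1)}$ and running time $\tilde O(n^2)$.*

| | Code and errors | Hypothesis | Gap | Space |
|---|---|---|---|---|
| (a) | Reed–Solomon, worst case | $e(e+k)\le O(n)$ | $(e,2e)$ | $O(e\log^2 n)$ |
| (b) | Reed–Solomon, random | $ek\le O(n)$ | $(e,2e)$ | $O(e\log^2 n)$ |
| (c) | s-folded Reed–Solomon, worst case | $e\le O((sn/k)^{1/(s+1)})$ | $(e,5e)$ | $O(e^2\log^3 n)$ |

In the hypotheses, O(·) stands for a sufficiently small constant factor. For example, [1] proves (b) when $8ek\le n$.

### Known proofs

The proof in [1] uses parity-check fingerprints over an extension field, list-disjunct matrices, Nisan's generator, and a lemma for puncturing the code after the stream has passed. Part (b) also needs a theorem on random errors. Part (c) also needs the list decodability of folded codes and a long probabilistic construction.

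McGregor, Rudra and Uurtamo [2] later studied one-pass interpolation with outliers and settled an open question on tolerant testing. The shortest earlier route to Theorem A that I know is algebraic. I describe its standard form rather than the particular presentation in [2].

1. Use the dual code to maintain 2e syndromes and a fingerprint of the full syndrome.
2. Solve the key equation for the error-locator polynomial.
3. Recover the errors and check them against the fingerprint.

This route gives more than Theorem A: for Reed–Solomon codes it separates e from e+1 whenever $2e\le n-k$. However, it contains a full syndrome decoder. Gaussian elimination would store $\Theta(e^2)$ field elements, so it also needs a structured solver such as Berlekamp–Massey [3], with its correctness proof.

### What is new

The contribution is a proof that needs no decoder, dual code, extension field, group testing or pseudorandom generator. It treats plain and folded codes together.

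Fix pairwise disjoint sets $S_0,\dots,S_{n-1}\subseteq\mathbb F_q$ of s points each, so that $q\ge sn$. A *word* is a function $y:\bigcup_j S_j\to\mathbb F_q$, and its symbol in *position* j is its restriction to $S_j$. The codewords are the polynomials of degree less than K, where $K\ge1$. Put $k=\lceil K/s\rceil$ and

$$E(f)=\{j: f\text{ and }y\text{ differ somewhere on }S_j\},\qquad \Delta(y)=\min_{\deg f<K}|E(f)|.$$

The case s = 1 is the Reed–Solomon code on an arbitrary evaluation set. The case $S_j=\{\gamma^{sj},\dots,\gamma^{sj+s-1}\}$, with γ primitive, is the folded code.

As in [1], the algorithm knows the code and can look up evaluation points. Stored randomness counts as space. The notation $\tilde O$ hides factors polynomial in $\log q$.

**Theorem 1.** *Let $e\ge1$, $8ek\le n$ and $0<\delta\le 1/2$. The code above has an $(e,2e)$-tester for worst-case errors that uses $O(e\log q\,\log(1/\delta))$ bits of space and $\tilde O((s^2n^2/e)\log(1/\delta))$ time.*

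**Theorem 1 implies Theorem A.** Take $\delta=1/n$. The space is $O(e\log^2n)$ bits and the time is $\tilde O(n^2/e)$. Each hypothesis of Theorem A gives $8ek\le n$: for (a) use $ek\le e(e+k)$, and for (c) use $(sn/k)^{1/(s+1)}\le 2n/k$. A worst-case tester also handles random errors, and an $(e,2e)$-tester is an $(e,5e)$-tester. ∎

Thus (b) holds for worst-case errors, and (c) holds with the range, gap and space of (b). I claim no improvement over the parameters of the algebraic route.

Section 2 is the entire proof of Theorem 1. Section 3 contains two optional complements.

## 2. Proof of Theorem 1

We describe one round. It always accepts when $\Delta(y)\le e$, and it accepts with probability at most 5/8 when $\Delta(y)\ge2e$. The tester runs $O(\log(1/\delta))$ independent rounds in parallel and accepts if all of them do.

### The buckets

Let B be the power of two with $4e<B\le8e$, and let $m=\lfloor n/B\rfloor$. Then $B\ge8$ and $m\ge k$.

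Write each position as $j=uB+v$ with $0\le v<B$, and view u and v as bit vectors. Choose a uniformly random binary matrix M of size $\log_2B\times\lceil\log_2n\rceil$. Put position j in bucket $v\oplus Mu$.

Positions with the same u go to different buckets. For $u\ne u'$, the vector $M(u\oplus u')$ is uniform. Hence:

- every bucket has m or m+1 positions, and so at most 2m;
- two distinct positions share a bucket with probability at most 1/B.

### The test

Let $T_b$ be the union of the sets $S_j$ over the positions j in bucket b. Then $K\le |T_b|\le 2sm\le 2q/B$. Define two interpolating polynomials:

- $P_b$ has degree less than $|T_b|$ and agrees with y on $T_b$;
- $Q_b$ has degree less than K and agrees with y on the first K points of $T_b$, in stream order.

Choose $\beta_1,\dots,\beta_5\in\mathbb F_q$ uniformly and independently. The *fingerprint* of a polynomial g is $\varphi(g)=(g(\beta_1),\dots,g(\beta_5))$.

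> Bucket b **votes for z** if $\varphi(P_b)=\varphi(Q_b)=z$. **Accept** if some z gets at least $B-e$ votes.

### Space and time

The polynomials are never stored. By Lagrange's formula,

$$P_b(\beta)=\sum_{\alpha\in T_b}y(\alpha)\prod_{\alpha'\in T_b\setminus\{\alpha\}}\frac{\beta-\alpha'}{\alpha-\alpha'},$$

and likewise for $Q_b$. The products do not depend on y, so each fingerprint consists of five running sums.

When $y(\alpha)$ arrives, we use M to enumerate its bucket, compute the products, and update at most ten sums. This takes $\tilde O(sm)$ time for each of the sn points. At the end we count the votes by sorting. The total time is $\tilde O(s^2n^2/e)$. We store M and O(B) field elements, which is $O(e\log q)$ bits.

### Completeness

Suppose $\deg f<K$ and $|E(f)|\le e$. At least $B-e$ buckets avoid $E(f)$. In each of them $P_b=Q_b=f$, by uniqueness of interpolation. They all vote for $\varphi(f)$, so the round accepts for every choice of the randomness.

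### Soundness

Suppose $\Delta(y)\ge2e$. Call a polynomial g *near* if $\deg g<K$ and $|E(g)|\le2em$. This notion does not depend on the random choices.

**Step 1: there is at most one near polynomial.** Two near polynomials agree in at least $n-4em\ge(B-4e)m\ge k$ positions. They therefore agree at K or more points, and so they are equal.

**Step 2: if a near polynomial g exists, then with probability at least 1/2 the set $E(g)$ meets more than e buckets.** Fix 2e positions in $E(g)$. If they occupy at most e buckets, then at least e pairs of them share a bucket, because a bucket holding x of them contains $\binom x2\ge x-1$ pairs. The expected number of such pairs is at most $\binom{2e}2/B<e/2$. Markov's inequality gives the claim.

**Step 3: with probability at least 7/8, distinct polynomials among all the $P_b$ and $Q_b$ have distinct fingerprints.** Fix M, which fixes these 2B polynomials. Their degrees are less than $2q/B$, so two distinct ones agree at a random point with probability at most $2/B$. By the union bound, the failure probability is at most

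$$\binom{2B}{2}\Big(\frac2B\Big)^5\le\frac{64}{B^3}\le\frac18 .$$

Now suppose that the event in Step 3 holds and the round accepts. Then a single polynomial g satisfies $P_b=Q_b=g$ for at least $B-e$ buckets. Since $g=Q_b$, its degree is less than K. Since $g=P_b$, it agrees with y throughout those buckets. So $E(g)$ meets at most e buckets, and $|E(g)|\le2em$.

Thus g is the unique near polynomial, and the event in Step 2 has failed. The round therefore accepts with probability at most $1/8+1/2=5/8$. ∎

## 3. Two complements

### Locating the errors

The algorithms of [1] also locate the errors when there are at most e of them. So does ours.

Suppose $\deg f<K$ and $|E(f)|\le e$. In every round $\varphi(f)$ wins a strict majority of the votes. Flag a position if its bucket does not vote for the winner.

- A position outside $E(f)$ is flagged only if it shares a bucket with an error. This has probability at most $e/B<1/4$.
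- A position in $E(f)$ lies in a bucket with $P_b\ne f$. It escapes being flagged with probability at most $(2/B)^5<1/4$.

Run $O(\log n)$ rounds. By Hoeffding's inequality and a union bound, with probability at least $1-1/n$ the positions flagged in most rounds are exactly $E(f)$.

### The constant 8 is not essential

The proof in [1] needs $2ek\le n$ and $e=O(n/\log n)$. The following variant covers all such parameters for large n, and it allows an arbitrary constant in $ek\le O(n)$.

**Proposition 2.** *Fix $C\ge1$. Suppose $ek\le Cn$, $k\le n/2$ and $1\le e\le n/500$. Then there is an $(e,2e)$-tester using $O_C(e\log q\,\log(1/\delta))$ bits and $\tilde O_C(s^2n^2\log(1/\delta))$ time.*

*Proof.* A bucket may now be too small to determine a codeword, so unions of buckets vote instead.

Form the buckets as before, but with $40e\le B<80e$. Then $B\le n/6$, so $Bm\ge5n/6$ and $B(m+1)\le7n/6$. Let $a\ge1$ be the least power of two with $3am\ge k$. Then $a\le B/4$ and $a=O(C)$.

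Partition the buckets uniformly at random into *groups* of 4a buckets. Storing this partition takes $O(B\log B)$ bits. A *voter* is a union of 3a buckets from one group. There are at most $16^aB$ voters, and each has between k and $n\cdot\min(7/8,\,6a/B)$ positions.

Voters vote exactly as buckets did, with r random points in place of five. The probability of a fingerprint collision, as in Step 3, is at most

$$2(16^aB)^2\,(6a/B)^2\,(7/8)^{r-2}.$$

This is at most 1/8 for a suitable $r=O(a)$.

Define the *cost* of a set D of buckets to be $\sum_\Gamma\min(a,|D\cap\Gamma|)$, summed over the groups Γ. Call a bucket *z-suspect* if it lies in no voter that votes for z. Accept if, for some z that received a vote, the z-suspect buckets have cost at most e. The resource bounds follow as before, with $\tilde O_C(B^2)$ time for this last check.

*Completeness.* Let $\deg f<K$ and $|E(f)|\le e$, and call a bucket bad if it meets $E(f)$. In a group with at most a bad buckets, every other bucket lies in an error-free voter, which votes for $\varphi(f)$. Such a group exists because $e<B/4$. Any other group contributes at most a to the cost. So for $z=\varphi(f)$, each group contributes at most its number of bad buckets, and the round accepts.

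*Soundness.* Let $\Delta(y)\ge2e$, and suppose the round accepts z with no fingerprint collision. All voters for z then agree with one polynomial g of degree less than K. Every bucket meeting $E(g)$ is z-suspect, so the set D of these buckets has cost at most e. Hence $|D|\le4e$ and $|E(g)|\le8em\le n/5$. Since $k\le n/2$, at most one codeword is this close to y. Thus g is determined by y alone.

Fix 2e positions in $E(g)$. Call one of them *lost* if it shares its bucket with another of them, or its group with at least a others. Two positions share a bucket with some probability $p\le1/B$. They share a group with probability

$$p+(1-p)\frac{4a-1}{B-1}\le\frac{4a}B.$$

By Markov's inequality, each position is lost with probability at most $2e/B+8e/B\le1/4$.

The positions that are not lost lie in distinct buckets, with at most a in each group. Their number is therefore at most the cost of D. So at least e of the 2e positions must be lost, which has probability at most 1/2 by Markov's inequality. The round again accepts with probability at most 5/8, and repetition finishes the proof. ∎

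## Credit for the ingredients

Testing on random subsets of positions, with polynomial fingerprints, is the starting point of [1]. Voting among interpolants goes back to Reed and Solomon [4]. Checking values against the interpolant through K points is the basic low-degree test [5]. Hashing by a random binary matrix is due to Carter and Wegman [6]. Hashing differences into buckets is standard for Hamming distance (see [7]), and evaluating an interpolant at a random point in one pass is standard in streaming verification (see [8]). I have not seen these ideas combined into the tester above. None of the cited results is used in the proofs.
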